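\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Sb}{\mathcal{S}^{\bullet}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\act}{\triangleright}
\newcommand{\phiT}{\phi^{\scriptscriptstyle T}}
\newcommand{\pr}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title{Strict Lie 2-Bialgebras via Coboundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Sti\'enon and Xu that strict
Lie 2-bialgebras correspond bijectively to Lie bialgebra crossed modules.
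The Lie bialgebra attached to such a crossed module has the same double as a
coboundary Lie bialgebra whose $r$-matrix is, up to sign, the map of the
crossed module. This makes the cocycle condition automatic.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the proof of the main theorem of
\cite{CSX}, which identifies two descriptions of the infinitesimal data of a
Poisson 2-group \cite{CSX2}.

Both descriptions start from two vector spaces $\theta$ and $\g$. A strict
Lie 2-bialgebra is an element $\varepsilon$, with five components, of a graded
algebra built on these spaces, subject to $\{\varepsilon,\varepsilon\}=0$ for
the so-called big bracket. A Lie bialgebra crossed module consists of Lie
algebra crossed modules $\phi:\theta\to\g$ and $-\phi^*:\g^*\to\theta^*$ whose
semidirect products $\g\ltimes\theta$ and $\theta^*\ltimes\g^*$ form a Lie
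bialgebra.

The proof in \cite{CSX} expands both $\{\varepsilon,\varepsilon\}=0$ and the
cocycle condition on $\g\ltimes\theta$ into components, shows that some of
these are redundant, and matches the others. Bai, Sheng and Zhu \cite{BSZ}
describe strict Lie 2-bialgebras by cocycles, matched pairs and Manin triples
of Lie 2-algebras. The work closest to ours is set in the wider context of Lie
algebroids. Lang, Qiao and Yin \cite[Theorem~3.7]{LQY} show that Lie
bialgebroid crossed modules amount to ``co-quadratic Manin triples'', that is,
matched pairs $\g\bowtie\theta^*$ with an invariant symmetric tensor in
$\g\odot\theta^*$. Man\c{c}ur \cite{Man} reproves this by making the double a
multiplicative Courant algebroid, and then classifying such objects and their
multiplicative Dirac structures over a unit groupoid. Either argument, combined
with Lemma~\ref{lem:master} below, yields the theorem of \cite{CSX}.

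Our proof needs neither the components of the cocycle condition nor a groupoid
structure on the double. Put $\kk=\g\oplus\theta^*$ and regard $\phi$ as a
tensor $r\in\g\otimes\theta^*\subset\kk\otimes\kk$. The equation
$\{\varepsilon,\varepsilon\}=0$ says that $\kk$ is a Lie algebra and that the
coboundary of $r$ takes skew-symmetric values. One formula for this coboundary
then does two jobs. \emph{Its skew-symmetry is the list of crossed module
identities, and its transpose is, up to sign, the bracket of the direct product
$\kk^*=\g^*\times\theta$.} So $(\kk,\kk^*)$ is a Lie bialgebra, because a
coboundary is a cocycle. Finally, $(\kk,\kk^*)$ and
$(\g\ltimes\theta,\theta^*\ltimes\g^*)$ have the same double by inspection.

The tools are classical: derived brackets \cite{KS}, Drinfeld's double and its
$r$-matrix \cite{Dr}, and the exchange of $\theta$ with $\theta^*$, which is an
instance of Majid's semidualisation \cite[Section~8.3]{Maj}. The Lie bialgebra
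$(\kk,\kk^*)$ is also known: it is recorded in \cite[Section~3]{LQY} as a
corollary of the main results there. Our contribution is to obtain it first,
directly from $\varepsilon$, and to deduce the theorem from it. Beyond the
defining properties of the big bracket, everything we use is proved below.

\medskip
\textsc{Notations:} Vector spaces have finite dimension over a field of
characteristic different from $2$. The pairing of a space with its dual is
written $\pr{\cdot}{\cdot}$, in either order and without signs. We let
\[
x,y\in\g,\qquad u,v,w\in\theta,\qquad \xi,\zeta\in\g^*,\qquad
\kappa,\lambda\in\theta^*,\qquad X,Y,Z\in\kk
\]
denote arbitrary elements. A \emph{bracket} on an ungraded space is a
skew-symmetric bilinear operation; the Jacobi identity is not assumed. The
operator $\ad_a=[a,\cdot\,]$ acts on tensors by the Leibniz rule, and
$\ad^*_a=-(\ad_a)^*$. The product of a graded symmetric algebra is $\odot$, and
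we identify $X\odot Y$ with $\frac12(X\otimes Y+Y\otimes X)$.

\section{Lie 2-bialgebras}

\subsection{The big bracket}

We use the conventions of \cite[Section~2]{CSX}. Let $\Sb$ be the free graded
commutative algebra generated by $\g$ and $\theta^*$ in degree $-2$ and by
$\g^*$ and $\theta$ in degree $-1$. The big bracket is the operation of degree
$3$ on $\Sb$ with $\{x,\xi\}=\pr{x}{\xi}$ and $\{u,\kappa\}=-\pr{u}{\kappa}$,
which vanishes on generators from spaces not dual to each other, and which
satisfies
\begin{align*}
\{a,b\}&=-(-1)^{(|a|+3)(|b|+3)}\{b,a\},\\
\{a,b\odot c\}&=\{a,b\}\odot c+(-1)^{(|a|+3)|b|}\,b\odot\{a,c\},\\
\{a,\{b,c\}\}&=\{\{a,b\},c\}+(-1)^{(|a|+3)(|b|+3)}\{b,\{a,c\}\}.
\end{align*}

Group the generators by degree:
\[
\kk=\g\oplus\theta^*,\qquad \kk^*=\g^*\oplus\theta,\qquad
\Sb=\wedge^\bullet\kk^*\otimes S^\bullet\kk .
\]
Since $\{\kappa,u\}=\pr{\kappa}{u}$, the operator $\{X,\cdot\,\}$ is
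contraction with $X$ for every $X\in\kk$. Taking $q$ successive brackets with
elements of $\kk$ therefore identifies $\wedge^q\kk^*\otimes S^p\kk$ with the
space of alternating $q$-linear maps from $\kk$ to $S^p\kk$. In particular, the
elements $\mu\in\wedge^2\kk^*\otimes\kk$ correspond bijectively to the brackets
\begin{equation}\label{eq:derived}
[X,Y]=\{\{\mu,X\},Y\}
\end{equation}
on $\kk$. The next lemma is the familiar description of a linear Poisson
structure on $\kk^*$ with a quadratic Casimir function.

\begin{lem}\label{lem:master}
Let $\mu\in\wedge^2\kk^*\otimes\kk$ and $C\in S^2\kk$. Then
$\{\mu+C,\mu+C\}=0$ if and only if $\kk$ is a Lie algebra under
\eqref{eq:derived} and $C$ is invariant, i.e.\ $\ad_XC=0$ for all $X$.
\end{lem}

\begin{proof}
We have $\{\mu+C,\mu+C\}=\{\mu,\mu\}+2\{\mu,C\}$. The two terms lie in
$\wedge^3\kk^*\otimes\kk$ and $\kk^*\otimes S^2\kk$, so the sum vanishes exactly
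when both do. Put $\mu_X=\{\mu,X\}$. The derivation $\{\mu_X,\cdot\,\}$ equals
$\ad_X$ on $\kk$, hence on $S^\bullet\kk$. The graded Jacobi identity gives
\begin{align*}
\{\{\mu,C\},X\}&=-\{\mu_X,C\}=-\ad_XC,\\
\tfrac12\{\{\{\mu,\mu\},X\},Y\}&=\{\{\mu,\mu_X\},Y\}
 =\mu_{[X,Y]}-\{\mu_X,\mu_Y\}.
\end{align*}
The big bracket of the last expression with $Z$ is
$[[X,Y],Z]-[X,[Y,Z]]+[Y,[X,Z]]$.
\end{proof}

\subsection{Strict Lie 2-bialgebras and their structure maps}\label{sec:maps}

\begin{defn}[{\cite[Definition~2.6]{CSX}}]
A strict Lie 2-bialgebra structure on $(\theta,\g)$ is a solution of
$\{\varepsilon,\varepsilon\}=0$ of the form
\begin{equation}\label{eq:eps}
\begin{gathered}
\varepsilon=\mu+C,\qquad C\in\g\odot\theta^*,\\
\mu\in(\g^*\odot\g^*\odot\g)\oplus(\theta\odot\theta\odot\theta^*)
\oplus(\g^*\odot\theta\odot\theta^*)\oplus(\g^*\odot\theta\odot\g).
\end{gathered}
\end{equation}
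\end{defn}

Consider any $\varepsilon$ of the form \eqref{eq:eps}, whether or not it solves
the equation. Of the six summands of $\wedge^2\kk^*\otimes\kk$, only
$\g^*\odot\g^*\odot\theta^*$ and $\theta\odot\theta\odot\g$ are excluded. Thus
$\mu$ is an arbitrary bracket on $\kk$ under which $\g$ and $\theta^*$ are
closed. The two components of $[x,\kappa]$ amount to bilinear maps
$\act:\g\times\theta\to\theta$ and $\act:\theta^*\times\g^*\to\g^*$, through
\begin{equation}\label{eq:mixed}
\pr{x\act u}{\kappa}=-\pr{[x,\kappa]}{u},\qquad
\pr{\kappa\act\xi}{x}=-\pr{[\kappa,x]}{\xi}.
\end{equation}
As $u$ annihilates $[\g,\g]\subset\g$ and $\xi$ annihilates
$[\theta^*,\theta^*]\subset\theta^*$, these maps are given by the coadjoint
operators of $\kk$:
\begin{equation}\label{eq:coad}
x\act u=\ad^*_xu,\qquad \kappa\act\xi=\ad^*_\kappa\xi .
\end{equation}
Moreover, there is a unique linear map $\phi:\theta\to\g$ such that $C$ is the
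symmetric part of
\[
r=\sum\nolimits_i\phi(e_i)\otimes e^i\ \in\ \g\otimes\theta^*\subset\kk\otimes\kk,
\]
where $(e_i)$ and $(e^i)$ are dual bases of $\theta$ and $\theta^*$.

Hence giving $\varepsilon$ is the same as giving five maps, with no relation
imposed between them: $\phi$, the brackets on $\g$ and $\theta^*$, and the two
maps $\act$. We call them the \emph{structure maps} of $\varepsilon$.

\begin{rmk}
One has $\{C,u\}=\phi(u)$. Also, $\{\mu_X,\cdot\,\}$ is a derivation of the big
bracket which kills constants, so it acts on $\kk^*$ as $\ad_X^*$. The
structure maps are therefore the derived brackets used in \cite{CSX}, and the
bijection below is the one constructed there.
\end{rmk}

\section{Lie bialgebra crossed modules}

\subsection{Definitions}

A \emph{Lie algebra crossed module} is a linear map $\phi:\theta\to\g$ between
Lie algebras, with an action $\act$ of $\g$ by derivations of $\theta$, such
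that $\phi(x\act u)=[x,\phi(u)]$ and $[u,v]=\phi(u)\act v$. In particular,
\begin{equation}\label{eq:cm}
\phi(x\act u)=[x,\phi(u)],\qquad \phi(u)\act v=-\phi(v)\act u .
\end{equation}
Its semidirect product $\g\ltimes\theta$ is the space $\g\oplus\theta$ with the
bracket
\begin{equation}\label{eq:semi}
[x+u,y+v]=[x,y]+x\act v-y\act u+[u,v].
\end{equation}
It is well known that \eqref{eq:cm} characterizes crossed modules
(see \cite{BC} or \cite[Proposition~3.3]{CSX}).

\begin{lem}\label{lem:cm}
If $\g$ is a Lie algebra, $\theta$ is a $\g$-module and $\phi$ satisfies
\eqref{eq:cm}, then $[u,v]=\phi(u)\act v$ makes $\phi:\theta\to\g$ a Lie algebra
crossed module.
\end{lem}

\begin{proof}
This operation is skew-symmetric, and
\[
x\act[u,v]=[x,\phi(u)]\act v+\phi(u)\act(x\act v)=[x\act u,v]+[u,x\act v].
\]
So $\g$ acts by derivations. The case $x=\phi(w)$ is the Jacobi identity of
$\theta$.
\end{proof}

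A pair $(E,E^*)$ of dual spaces with brackets is a \emph{Lie bialgebra} if both
are Lie algebras and the transpose $\delta:E\to E\otimes E$ of the bracket of
$E^*$ is a cocycle: $\delta[a,b]=\ad_a\delta b-\ad_b\delta a$ for all
$a,b\in E$.

\begin{defn}[{\cite[Definition~3.4]{CSX}}]
Two Lie algebra crossed modules $\phi:\theta\to\g$ and
$\phiT=-\phi^*:\g^*\to\theta^*$ form a Lie bialgebra crossed module if
$(\g\ltimes\theta,\theta^*\ltimes\g^*)$ is a Lie bialgebra.
\end{defn}

For the second crossed module, the identities \eqref{eq:cm} read
\begin{equation}\label{eq:cmdual}
\phiT(\kappa\act\xi)=[\kappa,\phiT(\xi)],\qquad
\phiT(\xi)\act\zeta=-\phiT(\zeta)\act\xi .
\end{equation}

\subsection{Main theorem}

\begin{thm}[{\cite[Theorem~3.8]{CSX}}]\label{thm:main}
For any $\theta$ and $\g$, passing to the structure maps is a bijection from
the strict Lie 2-bialgebra structures on $(\theta,\g)$ onto the Lie bialgebra
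crossed module structures on $(\theta,\g)$.
\end{thm}

The proof rests on a formula for $\ad_Xr$ and on a comparison of two doubles.
Fix any $\varepsilon$ of the form \eqref{eq:eps}, and define a bilinear
operation on $\kk^*=\g^*\oplus\theta$ by
\begin{equation}\label{eq:product}
[u,v]=\phi(u)\act v,\qquad [\xi,\zeta]=\phiT(\xi)\act\zeta,\qquad
[u,\xi]=[\xi,u]=0 .
\end{equation}
No Jacobi identity is assumed in the next three lemmas.

\begin{lem}\label{lem:key}
The tensor $C$ is invariant if and only if \eqref{eq:cm} and \eqref{eq:cmdual}
hold. In that case \eqref{eq:product} is a bracket on $\kk^*$, and its
transpose is $X\mapsto-\ad_Xr$.
\end{lem}

\begin{proof}
Define an operation $*$ on $\kk^*$ by
$\pr{X}{\alpha*\beta}=-\pr{\ad_Xr}{\alpha\otimes\beta}$. Since $\ad_XC$ is the
symmetric part of $\ad_Xr$, the tensor $C$ is invariant if and only if $*$ is
skew-symmetric. For $\alpha=\xi+u$ and $\beta=\zeta+v$, the definition of $r$
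gives
\[
\pr{X}{\alpha*\beta}=\pr{[X,\phiT(\xi)]}{\beta}-\pr{[X,\phi(v)]}{\alpha}.
\]
By \eqref{eq:coad}, this says that
\begin{gather*}
u*v=-\phi(v)\act u,\qquad \xi*\zeta=\phiT(\xi)\act\zeta,\qquad u*\xi=0,\\
\pr{x}{\xi*u}=\pr{\phi(x\act u)-[x,\phi(u)]}{\xi},\\
\pr{\kappa}{\xi*u}=\pr{[\kappa,\phiT(\xi)]-\phiT(\kappa\act\xi)}{u}.
\end{gather*}
So $*$ is skew-symmetric exactly when \eqref{eq:cm} and \eqref{eq:cmdual} hold,
and it then coincides with \eqref{eq:product}.
\end{proof}

Let $E$ and $E^*$ be dual spaces with brackets. Give $E\oplus E^*$ the
symmetric form $(a+\alpha,b+\beta)=\pr{a}{\beta}+\pr{b}{\alpha}$, where
$a,b\in E$ and $\alpha,\beta\in E^*$. Let $T$ be the alternating $3$-form on
$E\oplus E^*$ which vanishes on $\wedge^3E$ and $\wedge^3E^*$ and satisfies
\[
T(a,b,\alpha)=\pr{[a,b]}{\alpha},\qquad T(\alpha,\beta,a)=\pr{[\alpha,\beta]}{a}.
\]
The \emph{double} of $(E,E^*)$ is $E\oplus E^*$ with the bracket defined by
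$([p,q],s)=T(p,q,s)$. This bracket extends those of $E$ and $E^*$, and
$[a,\alpha]=\ad^*_a\alpha-\ad^*_\alpha a$. We recall Drinfeld's criterion, with
its proof.

\begin{lem}[\cite{Dr}]\label{lem:double}
The pair $(E,E^*)$ is a Lie bialgebra if and only if its double is a Lie
algebra.
\end{lem}

\begin{proof}
Pairing the Jacobiator of $p,q,s$ with a fourth vector $t$ gives
\[
J(p,q,s,t)=([p,q],[s,t])+([q,s],[p,t])+([s,p],[q,t]),
\]
which is alternating in all four arguments. Its components with at least three
arguments in $E$ vanish if and only if $E$ is a Lie algebra, and likewise for
$E^*$. Since
$\pr{\ad_a\delta b}{\alpha\otimes\beta}
=\pr{\ad^*_\alpha b}{\ad^*_a\beta}-\pr{\ad^*_\beta b}{\ad^*_a\alpha}$,
the remaining component is
\[
J(a,b,\alpha,\beta)
=\pr{\delta[a,b]-\ad_a\delta b+\ad_b\delta a}{\alpha\otimes\beta}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:swap}
Suppose that \eqref{eq:product} is skew-symmetric, and define the brackets of
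$\g\ltimes\theta$ and $\theta^*\ltimes\g^*$ as in \eqref{eq:semi}. Then
$(\g\ltimes\theta,\theta^*\ltimes\g^*)$ is a Lie bialgebra if and only if
$(\kk,\kk^*)$ is one.
\end{lem}

\begin{proof}
Both doubles are built on $\g\oplus\theta\oplus\g^*\oplus\theta^*$, with the
same symmetric form. In both pairs each of the four summands is closed and
carries the same bracket, so the two forms $T$ agree on the triples
\[
(x,y,\xi),\qquad (u,v,\kappa),\qquad (\xi,\zeta,x),\qquad (\kappa,\lambda,u).
\]
The only brackets between distinct summands are $x\act u$ and $\kappa\act\xi$
in the first pair, and $[x,\kappa]$ in the second. Up to permutation of the
arguments, the only other components of $T$ are therefore
\[
\begin{array}{c|c|c}
 &(\g\ltimes\theta,\theta^*\ltimes\g^*)&(\kk,\kk^*)\\ \hline
T(x,u,\kappa)&\pr{x\act u}{\kappa}&-\pr{[x,\kappa]}{u}\\
T(\kappa,\xi,x)&\pr{\kappa\act\xi}{x}&-\pr{[\kappa,x]}{\xi}
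\end{array}
\]
and these agree by \eqref{eq:mixed}. So the doubles are equal, and
Lemma~\ref{lem:double} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a Lie bialgebra crossed module, the brackets of $\theta$ and $\g^*$ are
necessarily those of \eqref{eq:product}. Such an object is thus determined by
five maps as in Section~\ref{sec:maps}, which are the structure maps of a unique
$\varepsilon$ of the form \eqref{eq:eps}. We must show that the structure maps
of $\varepsilon$ define a Lie bialgebra crossed module if and only if
$\{\varepsilon,\varepsilon\}=0$.

Suppose that they do. Then $C$ is invariant by Lemma~\ref{lem:key}, and $\kk$
is a Lie algebra by Lemma~\ref{lem:swap}. Hence $\{\varepsilon,\varepsilon\}=0$
by Lemma~\ref{lem:master}.

Conversely, suppose that $\{\varepsilon,\varepsilon\}=0$. By
Lemma~\ref{lem:master}, $\kk$ is a Lie algebra and $C$ is invariant. Then $\g$
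and $\theta^*$ are Lie subalgebras of $\kk$, and \eqref{eq:coad} shows that
$\theta$ is a $\g$-module and $\g^*$ is a $\theta^*$-module. By
Lemmas~\ref{lem:key} and~\ref{lem:cm}, both $\phi$ and $\phiT$ are Lie algebra
crossed modules. In particular $\kk^*$, being the direct product of $\g^*$ and
$\theta$, is a Lie algebra. The transpose of its bracket is the coboundary
$X\mapsto-\ad_Xr$, which is a cocycle because $\ad_{[X,Y]}=[\ad_X,\ad_Y]$. Thus
$(\kk,\kk^*)$ is a Lie bialgebra, and so is
$(\g\ltimes\theta,\theta^*\ltimes\g^*)$ by Lemma~\ref{lem:swap}.
\end{proof}

The matched pair criterion of \cite[Theorem~3.12]{CSX} follows with no further
computation.

\begin{cor}
Two Lie algebra crossed modules $\phi:\theta\to\g$ and $\phiT:\g^*\to\theta^*$
form a Lie bialgebra crossed module exactly when the duals of their actions make
$(\g,\theta^*)$ a matched pair of Lie algebras.
\end{cor}

\begin{proof}
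In terms of the dual actions, \eqref{eq:mixed} reads
$[x,\kappa]=x\act\kappa-\kappa\act x$, so $(\g,\theta^*)$ is a matched pair if
and only if $\kk$ is a Lie algebra. The tensor $C$ is invariant by
Lemma~\ref{lem:key}. Now apply Lemma~\ref{lem:master} and
Theorem~\ref{thm:main}.
\end{proof}

\begin{ex}
Take $\theta=\g$ and $\phi=\mathrm{id}$. Then $2C$ is the inverse of the
canonical symmetric form on $\kk=\g\oplus\g^*$, so
$\{\varepsilon,\varepsilon\}=0$ says that $\kk$ is the double of a Lie bialgebra
structure on $\g$. Here $r$ is the canonical element of $\g\otimes\g^*$, and
Lemma~\ref{lem:key} reduces to Drinfeld's observation \cite{Dr} that the double
is itself a coboundary Lie bialgebra.
\end{ex}

\begin{thebibliography}{9}

\bibitem{BC} J.~C. Baez and A.~S. Crans,
\emph{Higher-dimensional algebra VI: Lie 2-algebras},
Theory Appl. Categ. \textbf{12} (2004), 492--538.

\bibitem{BSZ} C. Bai, Y. Sheng and C. Zhu, \emph{Lie 2-bialgebras},
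Comm. Math. Phys. \textbf{320} (2013), 149--172; arXiv:1109.1344.

\bibitem{CSX} Z. Chen, M. Sti\'enon and P. Xu, \emph{Weak Lie 2-bialgebras},
J. Geom. Phys. \textbf{68} (2013), 59--68; arXiv:1109.2290.

\bibitem{CSX2} Z. Chen, M. Sti\'enon and P. Xu, \emph{Poisson 2-groups},
J. Differential Geom. \textbf{94} (2013), 209--240; arXiv:1202.0079.

\bibitem{Dr} V.~G. Drinfeld, \emph{Quantum groups}, Proceedings of the
International Congress of Mathematicians (Berkeley, 1986), Amer. Math. Soc.,
1987, 798--820.

\bibitem{KS} Y. Kosmann-Schwarzbach, \emph{Derived brackets},
Lett. Math. Phys. \textbf{69} (2004), 61--87.

\bibitem{LQY} H. Lang, Y. Qiao and Y. Yin,
\emph{On Lie bialgebroid crossed modules}, arXiv:1910.12225.

\bibitem{Maj} S. Majid, \emph{Foundations of Quantum Group Theory},
Cambridge University Press, 1995.

\bibitem{Man} A.~C. Man\c{c}ur,
\emph{Manin triples on multiplicative Courant algebroids}, arXiv:2505.01276.

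\end{thebibliography}

\end{document}
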